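\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\calh}{\mathcal{H}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\title{Recognizing a finite group from random products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every group of order $n$ is determined up to isomorphism, with high probability, by $0.918\,n$ random entries of its multiplication table. A linear number of entries is also necessary, unless there is only one group of order $n$.
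\end{abstract}

\maketitle

Suppose that the underlying set of a group $G$ of order $n$ is known, but its product is not. We are shown the entries $(a,b,ab)$ of the multiplication table for some pairs $(a,b)$, chosen independently and uniformly at random. These entries \emph{determine} $G$ if every group law on the same set that contains them is isomorphic to $G$. The question of how many random entries are needed is posed in \cite[Problem 25]{RG}. We show here that the answer is $\Theta(n)$.

The best earlier bound that we know of is $O(n\log n)$, and it comes from counting. The tables of two non-isomorphic groups differ in a positive proportion of their entries \cite{ILY}, and there are $e^{O(n\log n)}$ group laws on a set of $n$ elements \cite{Py}. Goldreich and Sudan \cite{GS} use the same union bound to sparsify the homomorphism test of \cite{BLR}. One cannot hope to remove the logarithm by recovering the whole table, since $O(n)$ random entries leave a positive proportion of the elements unseen.

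It turns out that fewer than $n$ entries are enough. Let $\xi^*=2.149\ldots$ be the positive root of $\xi(1-e^{-\xi})=3\bigl(1-e^{-\xi}(1+\xi)\bigr)$, and set
\begin{equation*}
c^*=\frac{\xi^*}{3(1-e^{-\xi^*})^2}=0.9179\ldots
\end{equation*}
For every $c>c^*$, the probability that $cn$ random entries determine $G$ tends to $1$, uniformly over all groups of order $n$ (see Theorem~\ref{main}). In the other direction, $o(n)$ entries are with high probability consistent with \emph{every} group of order $n$, and $0.409\,n$ entries do not suffice for cyclic groups of order divisible by $4$ (see Theorem~\ref{lower}). Thus the order of magnitude is settled. We do not prove that the constant $c^*$ is optimal.

The number $c^*$ is the satisfiability threshold of random linear equations modulo $2$ with three unknowns each \cite{DM}, and it also occurs for certain uniquely extendible constraints \cite{CM}. In those results the unknowns range over a fixed set. Here they range over an unknown group of order $n$, and the equations themselves are drawn from the table of $G$. We deal with this by giving a short code to a value whenever many products predict it. The length of the code then pays for the union bound at all scales at once, and no structure theory of approximate homomorphisms is required. This already gives a linear bound (see Theorem~\ref{linear}). To reach $c^*$ we combine it with load balancing \cite{Ha,AS}, the coloured configuration model of Bordenave and Caputo \cite{BC}, and the entropy method for matchings of Radhakrishnan \cite{Ra} and of Linial and Luria \cite{LL}.

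\medskip

\textbf{Organization of the paper.} Section~\ref{Shyp} describes the local structure of the hypergraph formed by the random entries. The codes are constructed in Section~\ref{Scode}, which ends with the linear bound. Section~\ref{Scount} contains the finer count that is needed near $c^*$, and the main theorem is deduced from it in Section~\ref{Siso}. The lower bounds are proved in Section~\ref{Slow}.


\section{Random hypergraphs}\label{Shyp}

We begin by fixing the notation and collecting the facts about sparse hypergraphs that are used later. Throughout, $G$ is a group of order $n$. Asymptotic statements refer to $n\to\infty$ with all other parameters fixed, and they are uniform in $G$. We write \emph{whp} for ``with probability tending to $1$''. Logarithms are natural, and we omit the rounding of large numbers.

\begin{defi}
A \emph{hypergraph} on $G$ is a finite sequence of triples $e=(e_1,e_2,e_3)\in G^3$, called \emph{edges}. The \emph{degree} of $x\in G$ is the number of its occurrences. An edge \emph{lies in} $W\subseteq G$ if all three of its vertices belong to $W$, and it \emph{meets} $W$ if one of them does.

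Let $T$ be the set of triples $(a,b,ab)$ with three distinct vertices, so that $|T|=(n-1)(n-2)$. A \emph{sample of density $c$} is a sequence $\Gamma$ of $cn$ independent uniform elements of $T$. We denote by $\Gamma_\Delta$ the result of deleting from $\Gamma$ every edge that has a vertex of degree greater than $\Delta$.
\end{defi}

Among $cn$ random entries of the table, the expected number outside $T$ is at most $3c$. Hence whp they contain a sample of any given smaller density, and for the upper bounds it is enough to consider samples.

An element of $T$ is determined by its vertices in any two positions. Call $x\in G$ \emph{ordinary} if $x\neq1$ and $x$ has at most $\sqrt n$ square roots. All but $1+\sqrt n$ elements are ordinary, and an ordinary element occupies each position in at least $n-2-\sqrt n$ elements of $T$.

\begin{defi}
The \emph{colourings} $\chi_0,\chi_1,\dots$ of a hypergraph are defined as follows. The colouring $\chi_0$ of $G$ is constant. Given $\chi_t$, an edge receives the colour $\chi_t(e)=(\chi_t(e_1),\chi_t(e_2),\chi_t(e_3))$, and $\chi_{t+1}(x)$ is the function
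$$
(i,\kappa)\longmapsto \#\{\,\text{edges } e \mid e_i=x,\ \chi_t(e)=\kappa\,\}.
$$
\end{defi}

By induction, $\chi_t(x)$ is obtained from $\chi_{t+1}(x)$ by a projection that does not depend on the hypergraph: one adds the values over the edge colours with a given projection. If the degrees are bounded, so is the number of possible colours at each level.

\begin{lmm}\label{uniform}
Fix $c$, $\Delta$ and $r$. Let $\Gamma$ be a sample of density $c$, and let $\chi_r$ be the colouring of $\Gamma_\Delta$. There is a probability distribution $p$ on the colours such that whp $\chi_r$ has these two properties.
\begin{enumerate}[\rm (a)]
\item For $k\le3$, all distinct $g_1,\dots,g_k\in G$ and all colours $\kappa_1,\dots,\kappa_k$, the number of $x\in G$ with $\chi_r(xg_j)=\kappa_j$ for every $j$ is $\bigl(p(\kappa_1)\cdots p(\kappa_k)+o(1)\bigr)n$.
\item If $f,u,v\colon G\to[0,\Delta]$ and $f$ is constant on colour classes, then
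$$
\sum_{a,b\in G}f(a)u(b)v(ab)=\frac1n\Bigl(\sum f\Bigr)\Bigl(\sum u\Bigr)\Bigl(\sum v\Bigr)+o(n^2).
$$
\end{enumerate}
\end{lmm}

\begin{proof}
Let $\calt$ be the random rooted hypertree in which each vertex has, for each position $i$, a Poisson number with mean $c$ of child edges in which it occupies position $i$. Explore $\Gamma$ to a bounded depth from at most three distinct ordinary vertices. When an ordinary vertex $x$ is examined, the number of new edges with $e_i=x$ is asymptotically Poisson with mean $c$. Each of them is uniform among $n-o(n)$ triples, and any other given vertex belongs to at most two of these triples. So whp its other two vertices are new and ordinary. It follows that the explored neighbourhoods converge in law to independent copies of those of $\calt$.

This gives (a) in expectation, where $p$ is the law of the colour of the root of $\calt_\Delta$. Replacing one edge of $\Gamma$ changes a bounded number of edges of $\Gamma_\Delta$, and hence a bounded number of colours. By Azuma's inequality, a deviation of $n^{2/3}$ has probability $e^{-\Omega(n^{1/3})}$. A union bound over the $g_j$ proves (a).

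For (b), let $f_0$ be $f$ minus its mean. By (a), $\sum_zf_0(zb^{-1})f_0(zb'^{-1})=o(n)$ whenever $b\ne b'$. Therefore $\sum_z\bigl(\sum_bf_0(zb^{-1})u(b)\bigr)^2=o(n^3)$, and (b) follows from the Cauchy--Schwarz inequality.
\end{proof}

We call a colouring \emph{uniform} if it has properties (a) and (b), the error terms being fixed functions of $n$. A union of classes of a uniform colouring is a \emph{uniform set}.

The \emph{core} of a hypergraph is what remains after repeatedly deleting the vertices of degree at most $1$, together with their edges. The next lemma adapts the standard computation of the core (cf.~\cite{Mo}). Set
$$
c_0=\min_{\xi>0}\frac{\xi}{3(1-e^{-\xi})^2}=0.8184\ldots
$$

\begin{lmm}\label{dense}
Let $\Gamma$ be a sample of density $c<1$.
\begin{enumerate}[\rm (a)]
\item If $c>c^*$, there is $\varepsilon\in(0,1)$ with the following property. Given $\zeta>0$, if $\Delta$ is large enough, then whp $\Gamma_\Delta$ contains all but $\zeta n$ edges of $\Gamma$, the squares of its degrees add up to at most $13n$, and at least $(1+3\varepsilon)|U_0|+\varepsilon n$ of its edges lie in some set $U_0$.
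\item If $c<c_0$, then whp the core of $\Gamma$ has $o(n)$ edges.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $y$ be the largest root of $y=1-e^{-3cy^2}$, and put $\xi=3cy^2$. Perform the deletions in $\calt$ in parallel rounds. As the number $t$ of rounds grows, the probability that the root survives tends to $1-e^{-\xi}(1+\xi)$. The number of surviving edges per original vertex, that is, one third of the expected surviving degree of the root, tends to $cy^3=\xi(1-e^{-\xi})/3$.

If $c<c_0$ then $y=0$, and (b) follows from the convergence of neighbourhoods and Markov's inequality.

If $c>c^*$ then $\xi>\xi^*$. The quotient $\xi(1-e^{-\xi})/(1-e^{-\xi}(1+\xi))$ is the mean of a Poisson variable conditioned to be at least $2$, so it increases strictly with $\xi$. Hence, for some fixed $t$, the density of surviving edges exceeds that of surviving vertices by more than some $5\varepsilon>0$. The same is true in $\calt_\Delta$ for all large $\Delta$. Let $U_0$ be the set of vertices that survive $t$ rounds in $\Gamma_\Delta$. All the quantities in (a) can be read from $\chi_{t+1}$, and the degree of the root of $\calt$ has second moment $9c^2+3c<12$. Now apply Lemma~\ref{uniform}(a) with $k=1$.
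\end{proof}

Finally we describe all the hypergraphs with a given colouring, following \cite{BC}. Let $D$ be the colouring $\chi_{r+1}$ of some hypergraph, and let $\cals_D$ be the set of all hypergraphs with $\chi_{r+1}=D$. Their edges are not required to belong to $T$. For an edge colour $\kappa$ of level $r$, put $f_i^\kappa(x)=D(x)(i,\kappa)$, and let $V_i^\kappa$ be a set with $f_i^\kappa(x)$ \emph{clones} of each $x\in G$. The three sets $V_i^\kappa$ have the same size $m_\kappa$. A \emph{matching} is a partition of their union into triples from $V_1^\kappa\times V_2^\kappa\times V_3^\kappa$.

\begin{lmm}\label{config}
Choose independently a uniform matching for each $\kappa$, replace the clones by the corresponding vertices, and order the edges at random. The result is a uniform element of $\cals_D$.
\end{lmm}

\begin{proof}
Write $D_t$ for the projection of $D$ to level $t$. The possible outcomes are the hypergraphs in which, for all $x$, $i$ and $\kappa$, exactly $f_i^\kappa(x)$ edges have $e_i=x$ and $D_r(e)=\kappa$. Each arises in $\prod f_i^\kappa(x)!$ ways, and every element of $\cals_D$ is among them. Conversely, if an outcome has $\chi_t=D_t$ for some $t\le r$, then adding over the edge colours with a given projection shows that $\chi_{t+1}=D_{t+1}$. By induction it belongs to $\cals_D$.
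\end{proof}


\section{Partial solutions}\label{Scode}

A group law that contains the sample amounts to a bijection from $G$ to some group $H$ which respects the sampled products. We now study maps of this kind, without assuming them to be bijective or everywhere defined. Two known results are needed. The first one depends on the classification of finite simple groups.

\begin{thm}\label{known}
\leavevmode
\begin{enumerate}[\rm (a)]
\item {\rm(\cite{Py})} There are $e^{O(\log^3n)}$ isomorphism classes of groups of order $n$.
\item {\rm(\cite{BLR,BCLR})} Let $\varphi\colon G\to H$ be a map of finite groups such that $\varphi(a)\varphi(b)\neq\varphi(ab)$ for at most $\delta n^2$ pairs, where $\delta<1/6$. Then $\varphi$ agrees with a homomorphism outside a set of at most $2\delta n$ elements.
\end{enumerate}
\end{thm}

\begin{defi}
Let $\calh$ be a set of representatives of the groups of order $n$. A \emph{partial map} $\psi$ consists of a group $H\in\calh$ and a function from a subset $\dom\psi\subseteq G$ to $H$. Let $e$ be an edge lying in $\dom\psi$. We say that $\psi$ \emph{satisfies} $e$ if $\psi(e_1)\psi(e_2)=\psi(e_3)$, and that it \emph{violates} $e$ otherwise. A \emph{solution} of $\Gamma$ is a partial map with domain $G$ that satisfies all edges of $\Gamma$.
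\end{defi}

A \emph{weight} is a triple $f=(f_1,f_2,f_3)$ of functions $G\to[0,\Delta]$. Given a weight $f$, a position $i$ and $x\in G$, set
$$
N_i^f(x)=\sum_{e\in T,\ e_i=x}\ \prod_{j\ne i}f_j(e_j).
$$
For a partial map $\psi$ into $H$ and $h\in H$, let $N_i^{f,\psi}(x,h)$ be the part of this sum over those $e$ whose other two vertices are in $\dom\psi$, and which would be satisfied if the value at $x$ were $h$. Each $e$ contributes for at most one $h$. Thus $N_i^{f,\psi}(x,h)$ counts the products that predict the value $h$ at $x$.

These counts can be estimated from a small part of $\psi$, in the manner of the exhaustive sampling of \cite{AKK}. Put $\lambda=\log^{10}n$.

\begin{lmm}\label{sketch}
Given $H\in\calh$ and a list of boundedly many weights $f$, there is a set $\calm$ of $e^{o(n)}$ arrays of nonnegative numbers $M_i^f(x,h)$ such that
\begin{enumerate}[\rm (a)]
\item every $M\in\calm$ has $\sum_hM_i^f(x,h)\le N_i^f(x)+o(n)$ for all $f,i,x$; and
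\item every partial map $\psi$ into $H$ is \emph{dominated} by some $M\in\calm$, in the sense that $N_i^{f,\psi}(x,h)\le M_i^f(x,h)+2\lambda$ for all $f,i,x,h$.
\end{enumerate}
\end{lmm}

\begin{proof}
Fix $\psi$, and let $R$ contain each element of $G$ independently with probability $\rho=\log^{-2}n$. Let $S$ be one of the $O(n^2)$ sums $N_i^{f,\psi}(x,h)$ or $\sum_hN_i^{f,\psi}(x,h)$, and let $S^R$ be the same sum for the restriction $\psi|_R$. A term of $S$ is kept in $S^R$ when a certain pair of distinct vertices lies in $R$, so $\Ex S^R=\rho^2S$.

Each vertex belongs to at most two of these pairs. Hence the terms split into three families of pairwise disjoint pairs. In each family, the contributions to $\rho^{-2}S^R$ are independent, are bounded by $\Delta^2\rho^{-2}$, and have total variance at most $\Delta^2\rho^{-2}S$. By Bernstein's inequality,
\begin{equation}\label{bern}
|\rho^{-2}S^R-S|\le\rho S+\lambda
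\end{equation}
except with probability $e^{-\Omega(\rho^3\lambda)}=e^{-\Omega(\log^4n)}$. So there is a set $R$ of size at most $2\rho n$ for which \eqref{bern} holds for all the sums.

The array $M=(1-\rho)^{-1}\rho^{-2}N^{f,\psi|_R}$ then satisfies (a) and dominates $\psi$. It depends only on $\psi|_R$, for which there are at most $(n^2+1)^{2\rho n}=e^{o(n)}$ possibilities.
\end{proof}

Apply the lemma to the constant weight $1$, which we drop from the notation, and let $\Pi_H$ be the set of arrays
$$
\pi(x,h)=\frac{1+M_1(x,h)+M_2(x,h)+M_3(x,h)}{5n},\qquad M\in\calm.
$$
For large $n$ we have $\sum_h\pi(x,h)\le1$ for every $x$.

\begin{defi}
For each partial map $\psi$ into $H$, choose $\pi_\psi\in\Pi_H$ coming from an array that dominates $\psi$. The \emph{length} of $\psi$ at $x\in\dom\psi$ is $\ell_\psi(x)=-\log\pi_\psi(x,\psi(x))$, and its total length is $\ell(\psi)=\sum_x\ell_\psi(x)$.
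\end{defi}

By Theorem~\ref{known}(a), the sum over all partial maps satisfies
\begin{equation}\label{kraft}
\sum_\psi e^{-\ell(\psi)}\le\sum_{H\in\calh}\ \sum_{\pi\in\Pi_H}\ \prod_{x\in G}\Bigl(1+\sum_h\pi(x,h)\Bigr)\le 2^ne^{o(n)}\le3^n.
\end{equation}

\begin{defi}
A partial map $\psi$ is \emph{$\varepsilon$-supported} by $\Gamma$ if every $W\subseteq\dom\psi$ meets at least $(1+\varepsilon)|W|$ edges of $\Gamma$ that are satisfied by $\psi$.
\end{defi}

\begin{expl}\label{prune}
Let $E$ be a family of edges of $\Gamma$ lying in a set $U$. Among the subsets $W\subseteq U$ that meet at most $(1+\varepsilon)|W|$ edges of $E$, choose one of largest size. Then the restriction of any solution to $U\setminus W$ is $\varepsilon$-supported. Indeed, a set $W'\subseteq U\setminus W$ that met fewer than $(1+\varepsilon)|W'|$ edges of $E$ lying in $U\setminus W$ could be added to $W$.
\end{expl}

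A typical map has length of order $n\log n$. The supported ones are much shorter.

\begin{prop}\label{short}
Given $c$ and $\varepsilon>0$, there is a constant $B$ such that whp every partial map that is $\varepsilon$-supported by a sample of density $c$ has length at most $Bn$.
\end{prop}

\begin{proof}
Define $\eta>0$ by $(1-\eta)(1+\varepsilon)=1+\varepsilon/2$. Fix $\psi$. For $x\in\dom\psi$, the number $\pi=\pi_\psi(x,\psi(x))$ lies between $1/(5n)$ and $1$. Hence, for large $n$,
$$
N_i^\psi(x,\psi(x))\le5n\pi+2\lambda\le6n\pi^{1-\eta}=6n\,e^{-(1-\eta)\ell_\psi(x)}.
$$
For $e\in T$, let $X(e)=\max_i\ell_\psi(e_i)$ if $\psi$ satisfies $e$, and $X(e)=0$ otherwise. If $e$ is uniform in $T$, then
$$
\Ex\,e^{(1-\eta)X(e)}\le1+\frac1{|T|}\sum_{x,i}N_i^\psi(x,\psi(x))\,e^{(1-\eta)\ell_\psi(x)}\le1+\frac{18n^2}{|T|}\le20.
$$

Suppose that $\psi$ is $\varepsilon$-supported. Apply the definition to the sets $\{x\mid\ell_\psi(x)>t\}$ and integrate over $t\ge0$. We obtain $\sum_{e\in\Gamma}X(e)\ge(1+\varepsilon)\ell(\psi)$. By Markov's inequality, this has probability at most $20^{cn}e^{-(1+\varepsilon/2)\ell(\psi)}$. By \eqref{kraft}, the sum of these bounds over all $\psi$ with $\ell(\psi)>Bn$ is at most $20^{cn}3^ne^{-\varepsilon Bn/2}$, which tends to $0$ if $B$ is large.
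\end{proof}

\begin{thm}\label{linear}
For every $\delta>0$ there is a constant $C$ such that whp every solution $\varphi$ of a sample of density $C$ has $\varphi(a)\varphi(b)=\varphi(ab)$ for all but $\delta n^2$ pairs. In particular, $O(n)$ random entries determine $G$ whp.
\end{thm}

\begin{proof}
We expose the sample in two parts. A random edge meets a given set of at least $\delta n/6$ vertices with probability at least $\delta/7$. So if the first part has large enough density, whp each such set meets more than $2n$ of its edges. Apply Example~\ref{prune} to this part, with $U=G$ and $\varepsilon=1$. Then $|W|<\delta n/6$. By Proposition~\ref{short}, whp the restriction of every solution to $G\setminus W$ has length at most $Bn$.

By \eqref{kraft}, there are at most $3^ne^{Bn}$ partial maps of length at most $Bn$. If the second part has large enough density, whp each of them that violates at least $\delta n^2/3$ elements of $T$ also violates an edge of the second part. Thus a solution fails on at most $\delta n^2/3+3|W|n+3n\le\delta n^2$ pairs.

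Take $\delta<1/6$. By Theorem~\ref{known}(b), a bijective solution $G\to H$ agrees on more than $n/2$ elements with a homomorphism. The image of this homomorphism has more than $n/2$ elements, so it is an isomorphism.
\end{proof}


\section{The number of partial solutions}\label{Scount}

The proof of Theorem~\ref{linear} loses a factor $e^{O(n)}$, and it takes many extra edges to compensate for it. Above $c^*$ this loss can be made arbitrarily small, provided that we restrict the solutions to a suitable set.

\begin{thm}\label{few}
Let $c^*<c<1$, and let $\Gamma$ be a sample of density $c$. There is $\beta>0$ such that, for every $\delta>0$, whp there are a uniform set $U$ with $|U|\ge\beta n$ and a set $\Phi$ of partial maps with these properties.
\begin{enumerate}[\rm (a)]
\item $|\Phi|\le e^{\delta n}$.
\item Every solution of $\Gamma$ has a restriction $\psi\in\Phi$ with $|U\setminus\dom\psi|\le\delta n$.
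\end{enumerate}
\end{thm}

The proof occupies the remainder of the section and uses two lemmas. The first one shares out the edges among their vertices by a local rule. It is a form of the load balancing of \cite{Ha,AS}, carried out with the iteration of \cite{FW}.

\begin{lmm}\label{load}
Given $\Delta$ and $\varepsilon,\tau>0$, there is an integer $r$ with the following property. Consider a hypergraph on $G$ whose degrees are at most $\Delta$ and have sum of squares at most $13n$, and in which at least $(1+3\varepsilon)|U_0|+\varepsilon n$ edges lie in some set $U_0$. Then there are a set $U$ and numbers $w_i(e)\ge0$, with $w_1(e)+w_2(e)+w_3(e)=1$ for each edge $e$, such that
\begin{enumerate}[\rm (a)]
\item $U$ is a union of classes of $\chi_r$, and $w_i(e)$ depends only on $i$ and $\chi_r(e)$;
\item $|U|\ge\varepsilon^2n/13$, and the load $L(x)=\sum_{e_i=x}w_i(e)$ exceeds $1+2\varepsilon$ for all $x\in U$; and
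\item the sum of the $w_i(e)$ for which $e_i\in U$ but $e$ does not lie in $U$ is at most $\tau n$.
\end{enumerate}
\end{lmm}

\begin{proof}
Choose $s\in(0,1)$ with $s\Delta^2\le\varepsilon\tau$, and let $r=\lceil s^{-2}\rceil$. Start with $w_i(e)=1/3$. Given $w$, with loads $L$, let $w'$ put the whole of each edge on the first of its positions of least load, and replace $w$ by $(1-s)w+sw'$. After $t$ steps, $w(e)$ is a function of $\chi_t(e)$ and $L(x)$ is a function of $\chi_{t+1}(x)$.

Let $L'$ denote the loads of $w'$, and set
$$
\gamma=\langle L,L-L'\rangle=\sum_{e,i}w_i(e)\Bigl(L(e_i)-\min_jL(e_j)\Bigr).
$$
One step decreases $\|L\|^2$ by $2s\gamma-s^2\|L-L'\|^2\ge2s\gamma-s^2\Delta^2n$. Since $0\le\|L\|^2\le\Delta^2n$, we reach $\gamma\le s\Delta^2n$ after some number $t<r$ of steps. We stop there.

For $U=\{x\mid L(x)>\theta\}$, the integral over $\theta$ of the sum in (c) equals $\gamma$. So (c) holds for some $\theta\in[1+2\varepsilon,1+3\varepsilon]$, and (a) is clear. Finally,
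$$
\sum_{x\in U}\deg x\ge\sum_{x\in U}(L(x)-\theta)\ge\sum_{x\in U_0}(L(x)-\theta)\ge\varepsilon n,
$$
and the Cauchy--Schwarz inequality gives $|U|\ge\varepsilon^2n/13$.
\end{proof}

The second lemma is a bound of Br\'egman type, proved by the method of \cite{Ra,LL}.

\begin{lmm}\label{bregman}
Fix $\Delta$ and $\sigma>0$. Let $V_1,V_2,V_3$ be sets of size $k\le n$. Suppose that some triples of $V_1\times V_2\times V_3$ are declared allowed, in such a way that any two points lie in at most $\Delta$ allowed triples. Let $d(v)$ be the number of allowed triples containing $v$. Then, for each $i$, the probability that a uniform matching uses only allowed triples is at most
$$
e^{o(n)}\prod_{v\in V_i}\frac{d(v)+\sigma n}{k^2}.
$$
\end{lmm}

\begin{proof}
Suppose that there are $A>0$ matchings by allowed triples, and let $X$ be a uniform one. Give the points $v\in V_i$ independent uniform times $t_v\in[0,1]$, and reveal their triples in order of decreasing time. Let $n_v$ be the number of allowed triples containing $v$ that are disjoint from the triples revealed before that of $v$. The chain rule for entropy gives $\log A\le\sum_v\Ex\log n_v$.

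Condition on $X$ and on $t_v=t$, and consider an allowed triple containing $v$. If its other two points lie in two distinct triples of $X$, both different from that of $v$, then it is counted in $n_v$ with probability $t^2$. At most $2\Delta$ allowed triples containing $v$ have a second point in the triple of $v$. Let $b_v$ be the number of those whose other two points lie in a single triple of $X$, and note that $\sum_vb_v\le\Delta k$. Then
$$
\Ex[n_v\mid X,t_v=t]\le t^2d(v)+2\Delta+b_v\le(d(v)+\sigma n)\Bigl(t^2+\frac{2\Delta+b_v}{\sigma n}\Bigr).
$$
By two applications of Jensen's inequality,
$$
\log A\le\sum_v\log(d(v)+\sigma n)+k\int_0^1\log\Bigl(t^2+\frac{3\Delta}{\sigma n}\Bigr)dt .
$$
The integral is $-2+o(1)$, and the total number of matchings is $(k!)^2\ge k^{2k}e^{-2k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{few}]
Take $\varepsilon$ from Lemma~\ref{dense}(a) and $B$ from Proposition~\ref{short}, and set $\beta=\varepsilon^2/13$. Write $h(\zeta)=-\zeta\log\zeta-(1-\zeta)\log(1-\zeta)$. Given $\delta$, choose in this order:
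\begin{itemize}
\item $\zeta\in(0,1/2)$ with $5h(\zeta)+\zeta+2\zeta/\varepsilon<\delta$;
\item $\Delta$ as in Lemma~\ref{dense}(a);
\item an integer $J\ge4B\Delta/\zeta$, and $\Lambda=\exp(2^J)$;
\item $\tau=\varepsilon\zeta2^{-J}/(2\Delta)$, and $r$ as in Lemma~\ref{load};
\item $\sigma>0$ with $3K(4\Lambda\sigma)^{1/3}\le\zeta$, where $K$ is the number of possible edge colours of level $r$ when the degrees are at most $\Delta$.
\end{itemize}

Say that $\Gamma$ is \emph{good} if it satisfies the conclusions of Lemma~\ref{dense}(a) and Proposition~\ref{short}, and the colouring $\chi_{r+1}$ of $\Gamma_\Delta$ is uniform. This happens whp. The colourings $D$ that arise in this way are also called good. For each good $D$, fix $U$ and $w$ by applying Lemma~\ref{load} to one such $\Gamma_\Delta$. The loads and the sum in Lemma~\ref{load}(c) can be read from $D$, so the conclusions of that lemma hold for every hypergraph in $\cals_D$.

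For $S\in\cals_D$, let $\Phi(S)$ be the set of partial maps $\psi$ that violate no edge of $S$, have $\dom\psi\subseteq U$, and satisfy
\begin{equation}\label{lists}
|U\setminus\dom\psi|\le\zeta2^{-j}n/\Delta,\qquad \pi(x,\psi(x))\ge\exp(-2^j)\quad(x\in\dom\psi)
\end{equation}
for some $j\in\{1,\dots,J\}$ and some $\pi\in\Pi_H$, where $H$ is the target of $\psi$. We show that $\Phi=\Phi(\Gamma_\Delta)$ has the required properties.
\medskip

\textbf{Step 1.} Property (b) holds when $\Gamma$ is good. Apply Example~\ref{prune} to the edges of $\Gamma_\Delta$ that lie in $U$. By Lemma~\ref{load}(b,c), the resulting set $W$ meets at least $(1+2\varepsilon)|W|-\tau n$ of them. Hence $|W|\le\tau n/\varepsilon=\zeta2^{-J}n/(2\Delta)$.

Let $\psi_1$ be the restriction of a solution to $U\setminus W$. It is $\varepsilon$-supported, so $\ell(\psi_1)\le Bn$. Since
$$
\sum_{j=1}^J2^j\,\#\{x\mid\ell_{\psi_1}(x)>2^j\}\le2\ell(\psi_1),
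$$
there is $j$ for which at most $2^{1-j}Bn/J\le\zeta2^{-j}n/(2\Delta)$ vertices have length greater than $2^j$. After removing them from the domain, we get a partial map that satisfies \eqref{lists} with $\pi=\pi_{\psi_1}$. As $\zeta<\delta$, this proves (b).
\medskip

\textbf{Step 2.} Fix a good $D$, put $m=\sum_\kappa m_\kappa\le n$, and generate a uniform $S\in\cals_D$ as in Lemma~\ref{config}. We estimate the probability that $S\in T^m$ and that a given $\psi$ belongs to $\Phi(S)$.

Call an edge colour $\kappa$, and its clones, \emph{inner} if the edges of colour $\kappa$ lie in $U$. Suppose that $\psi\in\Phi(S)$, with $j$ and $\pi$ as in \eqref{lists}. Let $Z$ be the set of clones used by the edges that lie in $U$ but not in $\dom\psi$. Then $|Z|\le3\zeta2^{-j}n$. The inner clones outside $Z$ will be called \emph{active}; they are clones of elements of $\dom\psi$. Apply Lemma~\ref{sketch} to the weights $f^\kappa$, and let $M$ dominate $\psi$. There are at most $e^{4h(\zeta)n+o(n)}$ possibilities for the data
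\begin{equation}\label{data}
(H,\ \pi,\ j,\ \dom\psi,\ Z,\ M).
\end{equation}
We fix them. The value $\psi(x)$ must belong to the list $P(x)=\{y\in H\mid\pi(x,y)\ge\exp(-2^j)\}$, which has at most $\exp(2^j)\le\Lambda$ elements.

For a clone $v\in V_i^\kappa$ of a vertex $x=x_v$, define
$$
\bar d(v)=N_i^{f^\kappa}(x)+3\Lambda\sigma n,\qquad
\nu_v(y)=\frac{M_i^{f^\kappa}(x,y)+2\sigma n}{\bar d(v)},\qquad w(v)=w_i(\kappa).
$$
By Lemma~\ref{sketch}(a), for large $n$ we have
\begin{equation}\label{subprob}
\sum_{y\in P(x_v)}\nu_v(y)\le1.
\end{equation}
Write $k=m_\kappa$, and assume $k>0$. Since $D$ is uniform, Lemma~\ref{uniform}(b) gives $\sum_{v\in V_i^\kappa}N_i^{f^\kappa}(x_v)\le k^3/n+\sigma n^2$. Using the inequality of the arithmetic and geometric means, and then $1+a^3\le e^{3a}$, we get
\begin{equation}\label{amgm}
\prod_{v\in V_i^\kappa}\frac{\bar d(v)}{k^2}\le n^{-k}\Bigl(1+4\Lambda\sigma\frac{n^3}{k^3}\Bigr)^k\le n^{-k}e^{\zeta n/K}.
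\end{equation}

Declare a triple of clones of colour $\kappa$ to be allowed if it lies over an element of $T$ and, in case it contains an active clone, $\psi$ satisfies that element. In the event under consideration, all the matchings use only allowed triples. Two clones lie in at most $\Delta$ allowed triples. Every clone has $d(v)+\sigma n\le\bar d(v)$. Since $M$ dominates $\psi$ and $2\lambda\le\sigma n$, an active clone has $d(v)+\sigma n\le\bar d(v)\,\nu_v(\psi(x_v))$.

For each $\kappa$, Lemma~\ref{bregman} and \eqref{amgm} now give three bounds for the same probability, one for each position $i$. Take their geometric mean with exponents $w_i(\kappa)$, and multiply over $\kappa$. The probability of the event is at most
\begin{equation}\label{onepsi}
n^{-m}e^{\zeta n+o(n)}\prod_{v\text{ active}}\nu_v(\psi(x_v))^{w(v)}.
\end{equation}
\medskip

\textbf{Step 3.} We add \eqref{onepsi} over all $\psi$ with the given data. The last product contributes at most
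$$
\prod_{x\in\dom\psi}\ \sum_{y\in P(x)}\ \prod_{v\text{ active},\ x_v=x}\nu_v(y)^{w(v)}.
$$
If the exponents at $x$ add up to at least $1$, then the factor of $x$ is at most $1$, by \eqref{subprob} and H\"older's inequality. Otherwise it is at most $|P(x)|\le\exp(2^j)$.

In the second case the inactive clones of $x$ carry a load of more than $2\varepsilon$, by Lemma~\ref{load}(b). The total load carried by inactive clones of elements of $U$ is at most $\tau n+|Z|\le4\zeta2^{-j}n$. So the second case occurs for at most $2\zeta2^{-j}n/\varepsilon$ vertices, and the whole product is at most $e^{2\zeta n/\varepsilon}$. Adding over the data \eqref{data}, we conclude that
\begin{equation}\label{oneD}
\sum_{S\in\cals_D\cap T^m}|\Phi(S)|\le|\cals_D|\,n^{-m}\exp\bigl((4h(\zeta)+\zeta+2\zeta/\varepsilon+o(1))n\bigr).
\end{equation}
\medskip

\textbf{Step 4.} It remains to add over $D$. For a given $m$, the sets $\cals_D$ are disjoint subsets of $(G^3)^m$, so their sizes add up to at most $n^{3m}$. If $\Gamma$ is good, then $\Gamma_\Delta$ is obtained by deleting at most $\zeta n$ terms of $\Gamma$, and there are at most $e^{h(\zeta)n}$ choices for their places. For each choice, the remaining $m$ terms form a given element of $T^m$ with probability $|T|^{-m}=O(n^{-2m})$. Therefore \eqref{oneD} gives
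$$
\Ex\bigl[\,|\Phi(\Gamma_\Delta)|\,;\ \Gamma\text{ good}\,\bigr]\le\exp\bigl((5h(\zeta)+\zeta+2\zeta/\varepsilon+o(1))n\bigr).
$$
Property (a) follows from Markov's inequality and the choice of $\zeta$.
\end{proof}


\section{Samples and isomorphisms}\label{Siso}

Theorem~\ref{few} controls the solutions only on the set $U$, whose density may be small. Uniformity makes up for this. We first extend Theorem~\ref{known}(b) to uniform sets by a majority argument, and then prove the main result.

\begin{lmm}\label{extend}
Let $U$ be a uniform set whose density $\beta=|U|/n$ is bounded away from $0$, and let $\varphi\colon G\to H$ be a bijection onto a group. Call a pair $(a,b)$ \emph{bad} if $a,b,ab\in U$ and $\varphi(a)\varphi(b)\ne\varphi(ab)$. If there are at most $\beta^8n^2/200$ bad pairs and $n$ is large, then $H\cong G$.
\end{lmm}

\begin{proof}
Put $\delta=\beta^8/200$. For $g\ne1$, the set $A_g=\{x\mid x,xg\in U\}$ has $(\beta^2+o(1))n$ elements. Give $x\in A_g$ the label $\varphi(x)^{-1}\varphi(xg)$. Let $\psi(g)$ be a most frequent label, and set $\psi(1)=1$. Call the pair $(x,xg)$ \emph{irregular} if $x\in A_g$ has a label other than $\psi(g)$, and let $b_g$ be the number of such $x$.

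The label classes in $A_g$ can be grouped into two sets $A$ and $A'$ with $|A||A'|\ge\frac29b_g|A_g|$. Indeed, if the largest class contains a third of $A_g$, take it as $A$; otherwise make both sets contain a third of $A_g$. By Lemma~\ref{uniform}(b), there are $\beta|A||A'|+o(n^2)$ pairs $(x,y)\in A\times A'$ with $u=xy^{-1}\in U$. For each of them, $x$ and $y$ have different labels, so $(u,y)$ or $(u,yg)$ is bad. At most $2\delta n^3$ triples $(g,u,y)$ have this property. Hence
$$
\sum_gb_g\le(9\delta\beta^{-3}+o(1))n^2.
$$

Suppose that $1,g,gg'$ are distinct and $\psi(g)\psi(g')\ne\psi(gg')$. There are $(\beta^3+o(1))n$ elements $x$ with $x,xg,xgg'\in U$. For each of them, one of the pairs $(x,xg)$, $(xg,xgg')$, $(x,xgg')$ is irregular. An irregular pair arises in this way at most $3n$ times. So $\psi$ fails to be multiplicative on a proportion of at most $27\delta\beta^{-6}+o(1)<1/6$ of the pairs. By Theorem~\ref{known}(b), it agrees with a homomorphism $\theta$ outside a set of at most $(54\delta\beta^{-6}+o(1))n$ elements.

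If $g\in U\setminus\{1\}$ and $\varphi(g)\ne\psi(g)$, then for every $x\in A_g$ either $(x,g)$ is bad or $(x,xg)$ is irregular. So there are at most $(10\delta\beta^{-5}+o(1))n$ such $g$. Altogether, $\varphi$ and $\theta$ differ on at most $(64\delta\beta^{-6}+o(1))n=(0.32\,\beta^2+o(1))n$ elements of $U$.

Now let $z\ne1$. By the last estimate, there is $x\in A_z$ such that $\varphi$ and $\theta$ agree at both $x$ and $xz$. As $\varphi$ is injective, $\theta(z)\ne1$. Thus $\theta$ is injective, and hence an isomorphism.
\end{proof}

\begin{thm}\label{main}
Let $c>c^*$. The probability that $cn$ random entries of the multiplication table of a group $G$ of order $n$ determine $G$ tends to $1$ as $n\to\infty$, uniformly in $G$.
\end{thm}

\begin{proof}
Choose $c^*<c_1<c_2<\min(c,1)$. It is enough to consider the union of two independent samples $\Gamma$ and $\Gamma'$, of densities $c_1$ and $c_2-c_1$. Let $\beta$ be given by Theorem~\ref{few} for $\Gamma$, put $\delta_1=\beta^8/400$, and choose $\delta>0$ smaller than both $\delta_1/3$ and $\delta_1(c_2-c_1)$. Expose $\Gamma$, and let $U$ and $\Phi$ be as in Theorem~\ref{few}.

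A partial map that violates at least $\delta_1n^2$ elements of $T$ violates no edge of $\Gamma'$ with probability at most $e^{-\delta_1(c_2-c_1)n}$. Since $|\Phi|\le e^{\delta n}$, whp this happens for no member of $\Phi$.

A group law that contains both samples yields a bijective solution $\varphi\colon G\to H$, where $H$ is isomorphic to that law. Let $\psi\in\Phi$ be a restriction of $\varphi$ as in Theorem~\ref{few}(b). It violates no edge of $\Gamma'$. So the number of bad pairs for $\varphi$ is at most $\delta_1n^2+3\delta n^2+3n\le\beta^8n^2/200$, and $H\cong G$ by Lemma~\ref{extend}.
\end{proof}


\section{Small samples}\label{Slow}

We finish with the lower bounds. A very small sample is a forest, and it carries no information on the isomorphism type. For cyclic groups we go further, by showing that the cocycle of a non-split extension can become a coboundary on the sampled products.

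\begin{thm}\label{lower}
Consider $cn$ random entries of the multiplication table of $G$, where $n$ is large.
\begin{enumerate}[\rm (a)]
\item If $c\le1/18$, then with probability at least $1-6c$ every group of order $n$ is isomorphic to a group law that contains these entries. Here $c$ may depend on $n$.
\item If $c<c_0/2=0.4092\ldots$ is fixed and $G$ is cyclic of order divisible by $4$, then the probability that these entries determine $G$ is bounded away from $1$.
\end{enumerate}
\end{thm}

\begin{proof}
To prove (a), note first that all the entries belong to $T$ with probability at least $1-3c$. A \emph{cycle} of length $k\ge2$ consists of $k$ distinct vertices in cyclic order and $k$ distinct terms of the sequence of entries, one containing each consecutive pair. Two distinct elements occur together in at most six entries of the table. So the expected number of cycles is at most $\sum_{k\ge2}(6c)^k\le3c$.

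Suppose that all the entries belong to $T$ and that there is no cycle. Then they can be ordered so that each has at most one vertex in common with the union of the previous ones. Given a group $H$ of order $n$, we map their vertices injectively to ordinary elements of $H$, one edge at a time. We may assume that one vertex of the current edge already has an image. This image occupies the required position in at least $n-2-\sqrt n$ entries of the table of $H$ with distinct vertices. At most $2(3cn+1+\sqrt n)$ of them involve another element that is already used or is not ordinary, so a choice is always possible. Extend the result to a bijection $G\to H$, and pull back the law of $H$.

To prove (b), let $G=\Z/n$, $q=n/2$ and $Q=\Z/q$. Write $x\in G$ as $\bar x+q\,t(x)$, with $0\le\bar x<q$ and $t(x)\in\Z/2$. Then $t(a+b)=t(a)+t(b)+\alpha(\bar a,\bar b)$, where $\alpha$ is the carry cocycle. Suppose that $s\colon Q\to\Z/2$ satisfies
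\begin{equation}\label{cobound}
s(\bar a)+s(\bar b)+s(\overline{a+b})=\alpha(\bar a,\bar b)
\end{equation}
for all the sampled pairs. Then $x\mapsto(\bar x,\,t(x)+s(\bar x))$ is a bijective solution with values in $Q\times\Z/2$, which is not cyclic.

The entries project to $2cq$ random entries of the table of $Q$. With probability at least $(1-9/q)^q$, the projected entries all have three distinct vertices and no two of them have the same set of vertices. This is bounded away from $0$. Conditional on the first of these two properties, they form a sample of density $2c<c_0$ on $Q$. If its core is empty, we can solve \eqref{cobound} by going through the deletions in reverse order. In view of Lemma~\ref{dense}(b), it remains to show that, for some fixed $\gamma>0$, whp there is no connected family of $k$ distinct edges with $3\le k\le\gamma q$ in which all degrees are at least $2$.

Such a family has at most $3k/2$ vertices. List its edges by a breadth-first search. There are at most $q^2$ choices for the first edge. Each later edge is attached at a vertex already found, and these vertices come in the order of their discovery. So the attachments and their positions can be chosen in $O(1)^k$ ways. An edge that brings two new vertices can then be chosen in at most $q$ ways, and any other edge in at most $3k$ ways. If $l$ edges are of the first kind, then $3+2l\le3k/2$. A given set of $k$ edges is sampled with probability at most $(2/q)^k$. Therefore, for an absolute constant $C$, the expected number of families is at most
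$$
\sum_{k=3}^{\gamma q}\ \max_l\ C^kq\,(k/q)^{k-1-l}\le\sum_{k=3}^{\gamma q}C^kq\,(k/q)^{k/4+1/2}.
$$
For small $\gamma$ this is $O(q^{-1/4})$, which proves (b).
\end{proof}

\begin{rmk}
Theorems~\ref{main} and~\ref{lower}(b) place the least constant that works for all groups between $c_0/2$ and $c^*$. We expect it to be $c^*$. A proof would have to produce bijective solutions in a second group when the sample has a large core, and we have not done this.
\end{rmk}

\end{document}
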